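\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\CA}{$C^*$-algebra}
\newcommand{\Ped}{{\rm Ped}}
\newcommand{\Cu}{{\rm Cu}}
\newcommand{\Aff}{{\rm Aff}}
\newcommand{\LAff}{{\rm LAff}}
\newcommand{\Her}{{\rm Her}}
\newcommand{\QT}{{\rm QT}}
\newcommand{\TQT}{\widetilde{\rm QT}}
\newcommand{\wh}{\widehat}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dt}{\delta}
\newcommand{\ep}{\varepsilon}

\title{Divisibility and Real Rank Zero:\\ A Short Proof without Exactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

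\begin{document}
\maketitle

\begin{abstract}
Let $A$ be an algebraically simple separable non-elementary \CA\ with a nonzero densely defined 2-quasitrace. For exact $A$, X.~Fu proved the equivalence of eight regularity properties, among them tracial $m$-almost divisibility, tracial approximate oscillation zero, and real rank zero of $l^\infty(A)/J_A$. We give a short proof of the whole theorem. It rests on a counting argument for orthogonal projections and on the Riesz decomposition property. The proof does not use exactness, and it shows that the eight properties are also equivalent to hereditary surjectivity of the rank map.
\end{abstract}

\section{Introduction}

Real rank zero has long been a source of divisibility. Zhang \cite{Z91} showed that a projection in a simple non-elementary \CA\ of real rank zero can be halved up to a small remainder. Winter \cite{W12} introduced tracial $m$-almost divisibility, which makes sense in the absence of projections, in his work on $\mathcal Z$-stability. Fu and Lin \cite{FL} introduced tracial approximate oscillation zero and Property (TM). They showed that the former gives real rank zero of $l^\infty(A)/J_A$, where $J_A$ is the trace kernel ideal, and the converse is in \cite{Fu25}.

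Fu \cite[Theorem 1.1]{Fu26} brought these notions together. For the properties listed below, Fu proved
$(1)\Rightarrow(2)\Leftrightarrow(3)\Rightarrow(4)\Rightarrow(5)\Rightarrow(6)\Rightarrow(7)$ in general, and $(7)\Rightarrow(8)\Rightarrow(1)$ for exact $A$. We give a simpler proof, which yields a stronger statement. The definitions are recalled in Section 2.

\begin{thm}\label{main}
For an algebraically simple, separable, non-elementary \CA\ $A$ with $\TQT(A)\neq\{0\}$, the following are equivalent.

$(1)$ The canonical map $\Gamma$ is hereditary dense.

$(2)$ $A$ has tracial approximate oscillation zero.

$(3)$ $l^\infty(A)/J_A$ has real rank zero.

$(4)$ $A$ is tracially diagonally divisible.

$(5)$ $A$ has Property (TM).

$(6)$ $A$ is tracially almost divisible.

$(7)$ $A$ is tracially $m$-almost divisible for some integer $m\ge0$.

$(8)$ $A$ is weakly tracially diagonally divisible.

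$(9)$ The canonical map $\Gamma$ is hereditary surjective.
\end{thm}

In \cite{Fu26} the path from (7) to (3) runs through (8), (1) and (2). It uses the Winter--Tikuisis construction of approximately central order zero maps \cite[Theorem 7.6]{T14}, Haagerup's theorem on quasitraces, Cuntz--Pedersen comparison, Lin's orthogonality lemma, infinite orthogonal decompositions, and \cite[Theorem 6.4]{FL}. The way back uses \cite[Theorem 3.12]{Fu25} and the halving lemmas of \cite[Section 7]{FL}. None of these results is used here. Two arguments take their place.

The first is a count. Each of (1), (2) and (7) gives, almost directly, approximate projections in $\Her(a)$ that carry a fixed fraction of the trace of $a$. In $l^\infty(A)/J_A$ they become projections, so we can remove $N$ of them in succession. Their total trace is bounded, and hence the part of $a$ left uncovered has trace $O(1/N)$. Real rank zero follows. Centrality plays no role, and the value of $m$ affects only a constant.

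The second is a lemma of Wehrung \cite[Lemma 1.9]{We}, whose short proof we include. Under Riesz decomposition, $x\le Ny$ implies $x=\sum_j jy_j$ with $y=\sum_jy_j$. Rounding the coefficients $j$ divides projections, which gives (4). The same lemma produces subprojections with nearly prescribed trace, which gives (9). This replaces Cuntz--Pedersen comparison, and it does not need the quasitraces to be linear.

Several ingredients come from earlier work. The staircase in Proposition \ref{toP} is a variant of \cite[Proposition 5.4]{Fu26}. Choosing orthogonal pieces under increasing local units appears in \cite[Theorem 3.14]{Fu26}, and repeatedly removing a fixed fraction is familiar from \cite{W12}. The last step of Theorem \ref{count} is the argument of Brown and Pedersen \cite{BP}. Lemma \ref{divide} is a form of Zhang's theorem. Versions of it are in \cite[Section 7]{FL}, \cite[Lemma 2.1]{Va} and \cite[Section 3]{OAI}, and Vaccaro \cite{Va} deduced $(3)\Rightarrow(6)$ for unital algebras and traces. Wehrung's lemma was applied to real rank zero algebras by Perera and R{\o}rdam \cite{PR}.

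Two recent papers derive real rank zero of tracial quotients from hypotheses on the Cuntz semigroup. In \cite{EHSSTW} these are comparison and almost divisibility of the unit. In \cite[Theorem 6.2]{Fu26b} the hypothesis is $m$-almost divisibility of $\Cu(A)$, while for the tracial hypothesis (7) that paper appeals to \cite{Fu26}. We have compared only the statements of these two results with ours, and their proofs may share ideas with Section 4.

Section 2 contains the definitions and the standard facts that we use. Section 3 produces approximate projections, and Section 4 contains the count. Sections 5 and 6 draw the consequences of real rank zero. Section 7 assembles Theorem \ref{main}.

\section{Preliminaries}

\begin{nota}
Throughout, $A$ is as in Theorem \ref{main}, and $A\subset M_k(A)\subset A\otimes\K$ as upper left corners. We write $B_+^1$ for the positive contractions in a \CA\ $B$, and $\Her_B(a)=\overline{aBa}$. The subscript is omitted when $B=A\otimes\K$. Cuntz subequivalence is written $\lesssim$.

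The function $f_\dt$ is $0$ on $(-\infty,\dt]$, is $1$ on $[2\dt,\infty)$, and is linear in between. For positive contractions, $x\lhd y$ means $xy=x$. In that case $y$ acts as a unit on the hereditary subalgebra generated by $x$. For example, $f_\dt(a)\lhd f_{\dt/2}(a)$.
\end{nota}

\begin{df}
Let $\TQT(A)$ be the cone of densely finite lower semicontinuous 2-quasitraces on $A\otimes\K$, with the topology of pointwise convergence on the Pedersen ideal $\Ped(A\otimes\K)$. From now on we just say ``quasitrace''. Let $S$ be the closure of $\QT(A)=\{\tau:\|\tau|_A\|=1\}$. Put
\[
\wh a(\tau)=\tau(a),\qquad d_\tau(a)=\sup_{\dt>0}\tau(f_\dt(a)),\qquad
\|x\|_2=\sup_{\tau\in S}\tau(x^*x)^{1/2}.
\]
The ideal $J_A\subset l^\infty(A)$ consists of the sequences $\{x_i\}$ with $\|x_i\|_2\to0$.
\end{df}

Algebraic simplicity gives $M_k(A)\subset\Ped(A\otimes\K)$. Each nonzero $\tau\in\TQT(A)$ is faithful and has a multiple in $\QT(A)$. The set $S$ is compact and $0\notin S$ \cite[Proposition 2.9]{FL}. Its elements have norm at most $k$ on $M_k(A)$.

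Quasitraces preserve order, are additive on commuting positive elements, and satisfy $\tau(x^*x)=\tau(xx^*)$. They also satisfy the elementary inequality $\tau(a+b)^{1/2}\le\tau(a)^{1/2}+\tau(b)^{1/2}$ for $a,b\ge0$ (see \cite{BH} and \cite[Lemma 3.5]{Haa}). Hence
\begin{equation}\label{tri}
\|x^*\|_2=\|x\|_2,\qquad \|xy\|_2\le\|x\|\|y\|_2,\qquad \|x+y\|_2\le2(\|x\|_2+\|y\|_2).
\end{equation}
Since $a\le b+|a-b|$, we also get, for $a,b\in M_k(A)_+$ and $\tau\in S$,
\begin{equation}\label{cont}
|\tau(a)^{1/2}-\tau(b)^{1/2}|^2\le\tau(|a-b|)\le\sqrt k\,\|a-b\|_2\le k\|a-b\|.
\end{equation}
The same estimates hold for any family of quasitraces of norm at most $k$ on any \CA.

\begin{df}[\cite{Fu25,Fu26}]
Let $\Aff_+$ consist of $0$ and the continuous, additive, positively homogeneous real functions on $\TQT(A)$ that are strictly positive away from $0$. Let $\LAff_+$ be the set of pointwise limits of increasing sequences in $\Aff_+$. The canonical map $\Gamma:\Cu(A)\to\LAff_+$ sends $[a]$ to $\tau\mapsto d_\tau(a)$.

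Consider pairs $a\in(A\otimes\K)_+$, $F\in\LAff_+$ with $F(\tau)<d_\tau(a)$ for all $\tau\ne0$. The map $\Gamma$ is \emph{hereditary surjective} if for each such pair there is a positive $b\lesssim a$ with $d_\tau(b)=F(\tau)$ for all $\tau$. It is \emph{hereditary dense} if, for each such pair with $F=\sum_{n=1}^\infty\wh{e_n}$, $e_n\in\Ped(A\otimes\K)_+$, and each $\ep>0$, there is a positive $b\lesssim a$ with $|d_\tau(b)-F(\tau)|<\ep$ on $S$.
\end{df}

\begin{rem}
In \cite[Definition 4.3]{Fu26} the last estimate is written for all $\tau\in\TQT(A)$, which forces equality, while the proofs there work on $S$. The literal version lies between (9) and our (1), so Theorem \ref{main} covers both readings.
\end{rem}

\begin{df}[\cite{FL,Fu26,W12}]\label{props}
The tracial oscillation of a positive element $x$ is
\[
\omega(x)=\inf_{\dt>0}\sup_{\tau\in S}\big(d_\tau(x)-\tau(f_\dt(x))\big).
\]
The algebra $A$ has \emph{tracial approximate oscillation zero} if, given $a\in\Ped(A\otimes\K)_+$ and $\ep>0$, some $x\in\Her(a)_+$ satisfies $\|x\|\le\|a\|$, $\|a-x\|_2<\ep$ and $\omega(x)<\ep$.

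Each of the next four properties asks, given $a\in\Ped(A\otimes\K)_+^1$, $n\in\N$ and $\ep>0$, for a c.p.c.\ order zero map $\phi:M_n\to\Her(a)$ with the stated estimate.
\begin{itemize}
\item \emph{Tracial diagonal divisibility}: $\|\phi(1_n)-a\|_2<\ep$.
\item \emph{Property (TM)}: $\|\phi(1_n)a-a\|_2<\ep$.
\item \emph{Weak tracial diagonal divisibility}: $\sup_{\tau\in S}|\tau(\phi(1_n))-\tau(a)|<\ep$.
\item \emph{Tracial $m$-almost divisibility}: $\tau(\phi(1_n))\ge\tau(a)/(m+1)-\ep$ on $\QT(A)$, or equivalently on $S$. Here only $a\in\bigcup_kM_k(A)_+^1$ is considered.
\end{itemize}
\emph{Tracial almost divisibility} is the case $m=0$.
\end{df}

For $v\in A\otimes\K$, polar decomposition gives an isomorphism $\Her(v^*v)\cong\Her(vv^*)$ that preserves every quasitrace.

\begin{lem}\label{move}
For $a\in\Ped(A\otimes\K)_+$ there is an isomorphism, preserving every quasitrace, from $\Her(a)$ onto a hereditary subalgebra of some $M_k(A)$.
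\end{lem}

\begin{proof}
The algebraic ideal of $A\otimes\K$ generated by $A$ is dense, so it contains $a$. Thus $a$ is a finite sum $\sum s_j^*t_j$, with $s_j,t_j$ supported in the first row. Let $v$ have the $s_j$ and $t_j$ as its rows. Then $a\le\sum(s_j^*s_j+t_j^*t_j)=v^*v$, and $vv^*\in M_k(A)$ for some $k$.
\end{proof}

We may therefore take $a\in M_k(A)$ throughout Definition \ref{props}.

\begin{nota}\label{limit}
Put $Q=l^\infty(A)/J_A$, which contains $A$ as the constant sequences. Let $\pi:l^\infty(M_k(A))\to M_k(Q)$ be the quotient map. Its kernel consists of the $\|\cdot\|_2$-null sequences. For $a\in M_k(A)_+$ we have $\Her_{M_k(Q)}(a)\subset\pi(l^\infty(\Her(a)))$.

A sequence $\{\tau_i\}$ in $S$ and a free ultrafilter $\mathcal U$ define a \emph{limit quasitrace} on the algebras $M_k(Q)$, by $\sigma(\pi(\{x_i\}))=\lim_{\mathcal U}\tau_i(x_i)$ for $x_i\ge0$. This is well defined by \eqref{cont}. It has norm at most $k$ on $M_k(Q)$, and $\sigma|_A=\lim_{\mathcal U}\tau_i\in S$.

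Let $x=\pi(\{x_i\})$ with $x_i\ge0$, and let $g$ be continuous on $S$. Then
\begin{equation}\label{lift}
\begin{gathered}
\sigma(x)<g(\sigma|_A)\text{ for all limit quasitraces }\sigma\\
\Longrightarrow\quad \wh{x_i}<g\text{ on $S$ for all large }i,
\end{gathered}
\end{equation}
and likewise with $>$. Indeed, quasitraces $\tau_i$ violating the conclusion for infinitely many $i$ yield a $\sigma$ violating the hypothesis. In particular, for any $y=\pi(\{y_i\})\in M_k(Q)$,
\begin{equation}\label{lift2}
\limsup_i\|y_i\|_2^2\le\sup_\sigma\sigma(y^*y)\le k\|y\|^2 .
\end{equation}
\end{nota}

We use the following standard facts about a \CA\ $B$. Here $V(B)$ is the monoid of Murray--von Neumann classes of projections in matrices over $B$, with its algebraic preorder.

\begin{itemize}
\item[(F1)] Real rank zero means that the invertible self-adjoint elements are dense in $\widetilde B_{sa}$. It passes to matrix algebras and hereditary subalgebras. It gives an approximate unit of projections, and density in $B_+^1$ of the elements with finite spectrum \cite[Section 2]{BP}.

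\item[(F2)] If $B$ has real rank zero, then $V(B)$ has Riesz decomposition: if $x\le y_1+y_2$, then $x=x_1+x_2$ with $x_j\le y_j$ (\cite{Z90}, \cite[Lemma 2.3]{AP}).

\item[(F3)] For a c.p.c.\ order zero map $\phi$ on $M_n$, the elements $\phi(e_{jj})$ are mutually orthogonal, and $\phi(e_{jj})=v_jv_j^*$ with $v_j^*v_j=\phi(e_{11})$. Such maps lift along surjective $*$-homomorphisms (\cite{WZ}, \cite[Theorem 10.2.1]{Lor}). By Glimm's lemma, a simple non-elementary \CA\ receives a nonzero such map for every $n$ \cite[Proposition 3.10]{RR}.

\item[(F4)] If $x\lesssim a$ and $\dt>0$, then $(x-\dt)_+=v^*v$ with $vv^*\in\Her_B(a)$. If $a,b\ge0$ and $\|a-b\|<\dt$, then $(a-\dt)_+\lesssim b$ \cite[Section 2]{Ror}.

\item[(F5)] Let $x,y\in\Cu(B)$, with $x$ below a multiple of $y$. Suppose $s(x)<1$ for every additive order-preserving $s:\Cu(B)\to[0,\infty]$ with $s(y)=1$. Then $(l+1)x\le ly$ for some $l\in\N$ \cite[Proposition 2.1]{OPR}. For any such $s$, the map $[a]\mapsto\sup_{\dt>0} s([(a-\dt)_+])$ equals $d_\sigma$ for a lower semicontinuous quasitrace $\sigma$ (\cite[Section 4]{Ror}, \cite[Section 4]{ERS}). In particular, $s$ and $\sigma$ agree on projections.
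\end{itemize}

\section{Approximate projections in hereditary subalgebras}

\begin{df}
We say that $A$ has \emph{Property (P)} if there is $c>0$ such that, for all $k\in\N$, $a\in M_k(A)_+^1$ and $\ep>0$, some $b\in\Her(a)_+^1$ satisfies
\[
\tau(b-b^2)\le\ep\quad\text{and}\quad\tau(b)\ge c\,\tau(a)-\ep\qquad(\tau\in S).
\]
\end{df}

\begin{prop}\label{toP}
Each of the conditions $(1)$, $(2)$ and $(7)$ of Theorem \ref{main} implies Property (P).
\end{prop}

\begin{proof}
Let $0\ne a\in M_k(A)_+^1$ and $\ep>0$. All estimates below are for $\tau\in S$.

Assume (7). Take $n\ge k/\ep$ and $\phi:M_n\to\Her(a)$ as in the definition. Put
\[
h_j=\phi(e_{jj}),\qquad\chi_j(t)=\min\{1,(nt-j+1)_+\},\qquad b=\sum_{j=1}^n\chi_j(h_j).
\]
The summands of $b$ are orthogonal, so $b\in\Her(a)_+^1$. On $[0,1]$ we have $\sum_j\chi_j(t)=nt$. Also $\sum_j(\chi_j-\chi_j^2)\le1$, because at most one term is nonzero at each point. By (F3) we may replace each $h_j$ by $h_1$ when evaluating $\tau$. Hence
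\[
\tau(b)=n\tau(h_1)=\tau(\phi(1_n))\ge\frac{\tau(a)}{m+1}-\ep,\qquad
\tau(b-b^2)\le d_\tau(h_1)\le\frac kn\le\ep.
\]

For the other two cases, note that for any positive $x$ the element $b=f_\dt(x)$ satisfies
\begin{equation}\label{sandwich}
\tau(f_{2\dt}(x))\le\tau(b^2)\le\tau(b)\le d_\tau(x).
\end{equation}

Assume (2). By \eqref{cont} there is $x\in\Her(a)_+^1$ with $\tau(x)>\tau(a)-\ep$ and $\omega(x)<\ep$. For small $\dt$, the two ends of \eqref{sandwich} differ by less than $\ep$. Then $\tau(b-b^2)<\ep$ and $\tau(b)>d_\tau(x)-\ep>\tau(a)-2\ep$.

Assume (1). Applying it to $F=\wh a/2$ gives $x\lesssim a$ with $|d_\tau(x)-\tau(a)/2|<\ep$. The continuous functions $\tau\mapsto\tau(f_{2\dt}(x))$ increase to $d_\tau(x)$ as $\dt\downarrow0$. By compactness of $S$, one of them exceeds $\wh a/2-\ep$ everywhere on $S$. Then \eqref{sandwich} gives $\tau(b-b^2)<2\ep$ and $\tau(b)>\tau(a)/2-\ep$. Finally, (F4) moves $b\in\Her((x-\dt)_+)$ into $\Her(a)$ without changing these values.
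\end{proof}

\section{Approximate projections give real rank zero}

\begin{thm}\label{count}
Suppose that $A$ has Property (P).

{\rm (i)} For every bounded sequence $\{a_i\}$ in $M_k(A)_+$ there are $b_i\in\Her(a_i)_+^1$ such that $p=\pi(\{b_i\})$ is a projection and $p\,\pi(\{a_i\})=\pi(\{a_i\})$.

{\rm (ii)} If $x\lhd y$ in $M_k(A)_+^1$, then $x\le p\le y$ for some projection $p\in M_k(Q)$.

{\rm (iii)} $Q$ has real rank zero.
\end{thm}

\begin{proof}
(i) Working term by term, it suffices to fix $a\in M_k(A)_+^1$ and to find $b\in\Her(a)_+^1$ with $\|b-b^2\|_2$ and $\|a-ba\|_2$ as small as we like. Put $C=\pi(l^\infty(\Her(a)))$ and fix $N\in\N$. Below, $\sigma$ ranges over the limit quasitraces.

For each $x\in C_+^1$ there is a projection $q$ with
\begin{equation}\label{frac}
q\in\Her_C(x)\quad\text{and}\quad\sigma(q)\ge c\,(\sigma(x)-k/N)\ \text{ for all }\sigma.
\end{equation}
To see this, lift $x$ to positive contractions $x_i\in\Her(a)$, and apply (P) to $(x_i-1/N)_+$ with tolerance $1/i$. The resulting sequence defines a projection $q$ with the stated lower bound, and $q\lhd f_{1/(2N)}(x)$.

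Put $u_j=f_{2^{-j}/N}(a)$ and $e=(a-2/N)_+$, so that $e\lhd u_0\lhd u_1\lhd\cdots$. We construct projections $0=p_0\le p_1\le\dots\le p_N$ with $p_j\in\Her_C(u_j)$. Given $p_{j-1}$, we have $p_{j-1}\lhd u_j$. So $u_j-p_{j-1}$ is a positive contraction orthogonal to $p_{j-1}$. Let $q_j$ be given by \eqref{frac} for this element, and put $p_j=p_{j-1}+q_j$.

The uncovered part $y=e(1-p_N)e$ satisfies
\[
y\le e(1-p_{j-1})e=e(u_j-p_{j-1})e\qquad(1\le j\le N).
\]
Hence $\sigma(y)\le\sigma(u_j-p_{j-1})$ for every $j$, and
\[
k\ge\sigma(p_N)=\sum_{j=1}^N\sigma(q_j)\ge Nc\,(\sigma(y)-k/N).
\]
Thus $\sigma(y)\le k(1+1/c)/N$. Lift $p_N$ to a sequence $\{b_i\}$ in $\Her(a)_+^1$. Then $\|b_i-b_i^2\|_2\to0$, and \eqref{lift2} gives
\[
\limsup_i\|e-b_ie\|_2^2\le k(1+1/c)/N.
\]
Since $\|a-e\|\le2/N$, we may take $b=b_i$, with first $N$ and then $i$ large.

(ii) Apply (i) to the constant sequence $x$. Then $x\lhd p\lhd y$.

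(iii) Write a self-adjoint $h\in\widetilde Q$ as $\pi(\{h_i\})+\lambda1$, with $h_i\in A_{sa}$ and $\lambda\in\R$. Replacing $h$ by $-h$ if necessary, assume $\lambda\le0$. Then $a_i=(h_i+\lambda)_+$ lies in $A$. The projection given by (i) satisfies $ph_+=h_+$. It also satisfies $ph_-=0$, because $b_i\in\Her(a_i)$. So for every $\ep>0$ the self-adjoint element
\[
h+\ep(2p-1)=(h_++\ep p)-(h_-+\ep(1-p))
\]
is invertible, and it lies within $\ep$ of $h$.
\end{proof}

\section{Real rank zero implies oscillation zero and divisibility}

In this section and the next, $Q$ is assumed to have real rank zero.

\begin{prop}\label{osc}
$A$ has tracial approximate oscillation zero.
\end{prop}

\begin{proof}
Let $a\in M_k(A)_+$ and $\ep>0$. By (F1), choose a positive $h\in\Her_{M_k(Q)}(a)$ with finite spectrum, $\|h\|\le\|a\|$ and $\|a-h\|<\ep$. Lift it to $h_i\in\Her(a)_+$ with $\|h_i\|\le\|a\|$. Take $\dt\in(0,\ep)$ such that $(0,3\dt]$ misses the spectrum of $h$, and put $x_i=(h_i-\dt)_+$.

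The function $\kappa(t)=f_{\dt/2}(t)-f_\dt(t-\dt)$ is nonnegative and supported in $[\dt/2,3\dt]$, so $\kappa(h)=0$. Since
\[
d_\tau(x_i)-\tau(f_\dt(x_i))\le\tau(\kappa(h_i))\qquad(\tau\in S),
\]
we get $\omega(x_i)\to0$. By \eqref{lift2}, $\limsup_i\|a-x_i\|_2\le2\sqrt k\,\ep$.
\end{proof}

\begin{nota}
Let $R=\overline{AQA}$ and $V=V(R)$. The algebra $R$ has real rank zero, and every nonzero element of $M_k(A)$ is full in $M_k(R)$. An approximate unit of $A$ is one for $R$, so a quasitrace in $\TQT(R)$ has the same norm on $R$ as on $A$. Put
\[
T=\{\sigma\in\TQT(R):\sigma|_A\in S\}.
\]
Then $T$ contains the restrictions of the limit quasitraces, and it contains a positive multiple of every nonzero element of $\TQT(R)$. Its elements have norm at most $k$ on $M_k(R)$. For $x=[p]\in V$ put $\wh x(\sigma)=\sigma(p)$. Functions on $S$ are regarded as functions on $T$ through $\sigma\mapsto\sigma|_A$.
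\end{nota}

\begin{lem}[Wehrung]\label{wehrung}
If $x\le Ny$ in $V$, then there are $y_0,\dots,y_N\in V$ with $y=\sum_jy_j$ and $x=\sum_jjy_j$.
\end{lem}

\begin{proof}
The case $N=1$ is clear. If $x\le Ny+y$, use (F2) to write $x=x'+x''$ with $x'\le Ny$ and $x''\le y$. By induction, $y=\sum y_j$ and $x'=\sum jy_j$. By (F2) again, $y_j=r_j+s_j$ with $x''=\sum r_j$. The elements $s_j+r_{j-1}$ for $0\le j\le N+1$, where $r_{-1}=s_{N+1}=0$, are as required.
\end{proof}

\begin{lem}\label{divide}
For $x\in V$, $n\in\N$ and $\ep>0$, there are $x',x''\in V$ with $x=nx'+x''$ and $\wh{x''}<\ep$ on $T$.
\end{lem}

\begin{proof}
By Glimm's lemma (F3), there is $v\in A_+$ of norm one with $d_\tau(v)<\ep/n$ on $S$. Choose a projection $q\in\Her_R(v)$ with $\|v-qvq\|<1/2$. Then $\wh q<\ep/n$ on $T$. Moreover $q$ is full, because $0\ne(v-1/2)_+\lesssim q$. So $x\le N[q]$ for some $N$, and Lemma \ref{wehrung} gives $[q]=\sum y_j$ and $x=\sum jy_j$. Put
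\[
x'=\sum_j\lfloor j/n\rfloor y_j,\qquad x''=\sum_j(j-n\lfloor j/n\rfloor)y_j\le n[q].\qedhere
\]
\end{proof}

\begin{thm}\label{diag}
$A$ is tracially diagonally divisible.
\end{thm}

\begin{proof}
Let $a\in M_k(A)_+^1$, $n\in\N$ and $\ep>0$. Choose orthogonal projections $p_1,\dots,p_l$ in $\Her_{M_k(Q)}(a)\subset M_k(R)$ and $t_j\in[0,1]$ with $\|a-\sum t_jp_j\|<\ep$. By Lemma \ref{divide}, there are $*$-homomorphisms $\theta_j:M_n\to p_jM_k(R)p_j$ such that the projection $r=\sum_j(p_j-\theta_j(1_n))$ has $\wh r<\ep^2$ on $T$.

The map $\theta=\sum t_j\theta_j$ is c.p.c.\ order zero, and $0\le\sum t_jp_j-\theta(1_n)\le r$. Lift $\theta$ to c.p.c.\ order zero maps $\phi_i:M_n\to\Her(a)$. By \eqref{lift2}, and by \eqref{tri} for the limit quasitraces,
\[
\limsup_i\|a-\phi_i(1_n)\|_2\le2(\sqrt k\,\ep+\ep).\qedhere
\]
\end{proof}

\section{Real rank zero implies hereditary surjectivity}

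In the present notation, (F5) gives the following for $x,y\in V$:
\begin{equation}\label{GH}
y\text{ full and }\wh x<\wh y\text{ on }T\quad\Longrightarrow\quad lx\le ly\text{ for some }l\in\N.
\end{equation}
Indeed, a quasitrace taking the value $1$ on the full class $y$ is nonzero and densely finite, so it has a multiple in $T$. Also, Cuntz and Murray--von Neumann subequivalence agree on projections.

\begin{lem}\label{between}
Let $g,g'\in\Aff_+$ with $g<g'$ on $S$. Let $p_0\le p_1$ be projections in $M_k(R)$ such that $p_1-p_0$ is full, and such that $\wh{p_0}\le g$ and $g'\le\wh{p_1}$ on $T$. Then there is a projection $p$ with $p_0\le p\le p_1$ and $g<\wh p<g'$ on $T$.
\end{lem}

\begin{proof}
Put $q=[p_1-p_0]$, $G=(g+g')/2$ and $\ep=\frac14\min_S(g'-g)$.

A continuous affine function on a compact convex subset of a locally convex space is a uniform limit of continuous linear functionals plus constants \cite[Corollary I.1.5]{Alf}. Apply this to $G$ on $\{\tau\in\TQT(A):\|\tau|_A\|\le1\}$. Since $G(0)=0$, it shows that $G$ is uniformly approximated on $S$ by real linear combinations of functions $\wh e$, with $e\in\Ped(A\otimes\K)_+$. By Lemma \ref{move}, each $e$ may be taken in a matrix algebra over $A$. By (F1), it is then a norm limit of positive elements with finite spectrum in that matrix algebra over $R$. Using \eqref{cont} and taking rational coefficients, we find $x,y\in V$ and $N\in\N$ such that
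\[
H=(\wh x-\wh y)/N\quad\text{satisfies}\quad|H-(G-\wh{p_0})|<\ep\ \text{ on }T.
\]
In particular, $0<H<\wh q$ on $T$.

Adding $q$ to both $x$ and $y$, we may assume that $x$ is full. By \eqref{GH}, after multiplying $x,y,N$ by a common integer, we have $x=y+z$ for some $z\in V$. Thus $H=\wh z/N$ and $\wh z<N\wh q$. By \eqref{GH} again, after multiplying $z,N$ by a common integer, we have $z\le Nq$.

Lemma \ref{wehrung} gives $q=\sum_{j=0}^Ny_j$ and $z=\sum jy_j$. Lemma \ref{divide} gives $y_j=Ny_j'+y_j''$ with $\sum_j\wh{y_j''}<\ep$. Put $r=\sum jy_j'$. Then $r\le q$ and $z=Nr+\sum jy_j''$, so $0\le H-\wh r<\ep$. Let $p$ be the sum of $p_0$ and a subprojection of $p_1-p_0$ of class $r$. Then $|\wh p-G|<2\ep\le(g'-g)/2$.
\end{proof}

\begin{thm}\label{surj}
Let $a\in(A\otimes\K)_+$ and $F\in\LAff_+$, with $F(\tau)\le d_\tau(a)$ for all $\tau$. Then there is $b\in\Her(a)_+$ with $d_\tau(b)=F(\tau)$ for all $\tau\in\TQT(A)$.
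\end{thm}

\begin{proof}
We may assume $F\ne0$. Take nonzero functions in $\Aff_+$ increasing to $F$, and multiply the $j$th one by $j/(j+1)$. This gives $g_j\in\Aff_+$ increasing to $F$, with $0=g_0<g_1<g_2<\cdots$ on $S$. We construct $\dt_j>0$ and $z_j\in\Her(f_{\dt_j}(a))_+^1$, for $j\ge1$, such that
\begin{equation}\label{ind}
g_{j-1}(\tau)\le\tau(f_{1/2}(z_j))\le\tau(f_{1/8}(z_j))<g_j(\tau)\qquad(\tau\in S)
\end{equation}
and $f_{1/4}(z_j)\le z_{j+1}$. Start with $\dt_1=1$ and $z_1=0$.

Given $z_j$, put $w=f_{1/4}(z_j)$ and $y=f_{1/8}(z_j)$. Since $g_{j+1}(\tau)<d_\tau(a)$ on the compact set $S$, there is $\dt\in(0,\dt_j/2]$ such that $u=f_\dt(a)$ satisfies $\wh u>g_{j+1}$ on $S$. Put $\dt_{j+1}=\dt/2$ and $u'=f_{\dt_{j+1}}(a)$. Then $w\lhd y\lhd u\lhd u'$.

By Lemma \ref{move}, we may regard $\Her(u')$ as a hereditary subalgebra of $M_k(A)$ for this step. Property (P) holds by Propositions \ref{osc} and \ref{toP}. So Theorem \ref{count}(ii) gives projections with
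\[
w\le p_0\le y\le u\le p_1\le u'.
\]
They lie in $M_k(R)$, and $p_1-p_0$ is full because it dominates the nonzero element $u-y$ of $M_k(A)_+$. Lemma \ref{between} gives a projection $p$ with $w\le p\le u'$ and $g_j<\wh p<g_{j+1}$ on $T$.

Lift $p$ to $b_i\in\Her(u')_+^1$, and put
\[
c_i=w+(1-w)^{1/2}b_i(1-w)^{1/2}\in\Her(u').
\]
Then $w\le c_i\le1$. Since $wp=w$, the sequence $\{c_i\}$ also lifts $p$, and hence so do $\{f_{1/2}(c_i)\}$ and $\{f_{1/8}(c_i)\}$. By \eqref{lift}, $z_{j+1}=c_i$ satisfies \eqref{ind} at stage $j+1$ when $i$ is large. This completes the construction.

Put $x_j=f_{1/2}(z_j)$. From $x_j\lhd f_{1/4}(z_j)\le z_{j+1}\le1$ we get $x_j\lhd z_{j+1}$, and so $x_j\lhd x_{j+1}$. Let $b=\sum_j2^{-j}x_j\in\Her(a)_+$. Then $\tau(x_j)\le d_\tau(b)$ for all $j$. Conversely, $x_{j+1}$ acts as a unit on the $j$th partial sum of $b$, so lower semicontinuity of $d_\tau$ gives $d_\tau(b)\le\sup_j\tau(x_j)$. By \eqref{ind}, $d_\tau(b)=F(\tau)$ on $S$. By homogeneity, this holds on $\TQT(A)$.
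\end{proof}

\section{Proof of Theorem \ref{main}}

Each of (1), (2) and (7) implies (3), by Proposition \ref{toP} and Theorem \ref{count}.

Condition (3) implies (2), (4) and (9), by Proposition \ref{osc}, Theorem \ref{diag} and Theorem \ref{surj}.

The implications $(9)\Rightarrow(1)$ and $(8)\Rightarrow(6)\Rightarrow(7)$ hold by definition, and $(4)\Rightarrow(8)$ follows from \eqref{cont}. It remains to place (5). Let $a\in M_k(A)_+^1$.

$(4)\Rightarrow(5)$: Apply (4) to $f_\dt(a)$ with tolerance $\dt$. The resulting map $\phi$ takes values in $\Her(a)$, and by \eqref{tri},
\[
\|\phi(1_n)a-a\|_2\le2\|\phi(1_n)-f_\dt(a)\|_2+2\|f_\dt(a)a-a\|_2\le2\dt+4\sqrt k\,\dt.
\]

$(5)\Rightarrow(6)$: Put $h=\phi(1_n)$, with $\phi$ given by (5). Then $hah\le h$, and $\|a-hah\|_2\le4\|a-ha\|_2$ by \eqref{tri}. If $\|a-ha\|_2$ is small enough, \eqref{cont} gives $\tau(h)\ge\tau(hah)\ge\tau(a)-\ep$ for all $\tau\in S$. \qed

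\end{document}
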